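\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rk}{rk}
\newcommand{\F}{\mathbb{F}}
\newcommand{\I}{\mathcal{I}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{Inversion diameter and maximum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To invert a vertex set $X$ in an oriented graph is to reverse every arc inside $X$. The inversion diameter $\diam(\I(G))$ of a graph $G$ is the least $t$ such that any orientation of $G$ can be turned into any other by at most $t$ inversions. Havet, H\"orsch and Rambaud showed that $\diam(\I(G))\le 2\Delta-1$ when $G$ has maximum degree $\Delta\ge1$, and conjectured the bound $\Delta$, which complete graphs attain. Wang, Wang, Yang and Lu confirmed the conjecture for $\Delta=3$. In this paper, we prove that every graph of maximum degree $\Delta$ satisfies $\diam(\I(G))\le(1+o(1))\Delta$, so the conjecture is asymptotically true. Previously this was known for triangle-free graphs. As a consequence, the largest inversion diameter of a graph with $m$ edges is $(\sqrt2+o(1))\sqrt m$.
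\end{abstract}

\section{Introduction}

Let $G$ be a finite simple graph. Given an orientation of $G$ and a set $X\subseteq V(G)$, the \emph{inversion} of $X$ reverses the arcs whose two ends lie in $X$ and leaves the other arcs unchanged. The operation goes back to \citet{BBBP}, who asked how many inversions are needed to make an oriented graph acyclic.

\citet{HHR} considered the distance between two arbitrary orientations. The \emph{inversion graph} $\I(G)$ has one vertex for each orientation of $G$, and two orientations are joined when they differ by one inversion. Its diameter $\diam(\I(G))$ is called the \emph{inversion diameter} of $G$. Among other results, they obtained the following.

\begin{theorem}[\citealp{HHR}]\label{thm:HHR}
\leavevmode
\begin{enumerate}
\item If $G$ has treewidth at most $k$, then $\diam(\I(G))\le 2k$.
\item If $G$ has maximum degree $\Delta\ge1$, then $\diam(\I(G))\le 2\Delta-1$.
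\item $\diam(\I(K_{\Delta+1}))=\Delta$.
\end{enumerate}
\end{theorem}

\citet{WWYL} proved that the first bound is attained for every $k$, and \citet{WY} extended it to a sharp bound in terms of the acyclic chromatic number. So the question is closed for treewidth. For maximum degree, Theorem~\ref{thm:HHR} leaves a gap of a factor of two, and the lower bound is expected to be the truth.

\begin{conjecture}[\citealp{HHR}]\label{conj}
Every graph $G$ of maximum degree $\Delta$ satisfies $\diam(\I(G))\le\Delta$.
\end{conjecture}

\citet{HHR} verified the conjecture for $\Delta\le2$, and \citet{WWYL} settled the case $\Delta=3$ by a computer-assisted proof. For large $\Delta$, \citet{HHR} obtained the bound $\Delta+\lceil\log\Delta\rceil-1$ for bipartite graphs, and \citet{ABB} obtained $\Delta+\lfloor\log\Delta\rfloor$ for triangle-free graphs. To our knowledge, $2\Delta-1$ has remained the best bound for general graphs of large maximum degree. Our main result removes the factor of two.

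\begin{theorem}\label{thm:main}
For every $\varepsilon>0$ there is $\Delta_0$ such that every graph $G$ of maximum degree $\Delta\ge\Delta_0$ satisfies $\diam(\I(G))\le(1+\varepsilon)\Delta$.
\end{theorem}

The leading constant is optimal because of complete graphs. We do not prove Conjecture~\ref{conj} in its exact form. Our $\Delta_0$ comes from the regularity lemma, so Theorem~\ref{thm:main} gives nothing new for small $\Delta$.

\citet{BLLY} proved that $\diam(\I(G))\le2\sqrt m$ for graphs with $m$ edges. They also showed that Conjecture~\ref{conj} would lower the constant to $\sqrt2$, which complete graphs show to be best possible. Theorem~\ref{thm:main} gives this constant unconditionally, up to a lower-order term.

\begin{corollary}\label{cor:edges}
The maximum inversion diameter of a graph with $m$ edges is $(\sqrt2+o(1))\sqrt m$ as $m\to\infty$.
\end{corollary}

We derive Theorem~\ref{thm:main} from an explicit bound. Write $u\sim v$ if the vertices $u$ and $v$ are equal or adjacent. A \emph{crown of order $\mu$} consists of vertices $a_1,\dots,a_\mu,b_1,\dots,b_\mu$ such that $a_i\sim b_j$ if and only if $i\ne j$. The $a_i$ are then distinct, and so are the $b_j$, but $a_i=b_j$ is allowed for $i\neq j$.

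\begin{theorem}\label{thm:crown}
Let $1\le\mu\le\Delta$ be integers. If $G$ has maximum degree at most $\Delta$ and no crown of order $\mu$, then
\[
\diam(\I(G))\le\Delta+61\left\lceil\sqrt{\Delta\mu\log(6\Delta/\mu)}\,\right\rceil .
\]
\end{theorem}

Like \citet{HHR}, we assign vectors over $\F_2$ to the vertices and keep certain sets of vectors linearly independent. Instead of choosing the vectors greedily, we count the assignments by induction, following the method of \citet{Ros} and \citet{WW}. Two further ideas come from the theory of real orthogonal representations. One is to compare different orders of choosing the vectors, as \citet{LSS} did. The other is to order the vertices greedily by degree, which is a variant of the maximum cardinality search used by \citet{Hall}. Finally, we show that all large crowns of a graph can be destroyed by adding $o(\Delta)$ edges at each vertex. This step rests on the sparsity of the ordered Ruzsa--Szemer\'edi graphs of \citet{BG}.

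Section~\ref{sec:prelim} collects notation and tools. We prove Theorem~\ref{thm:crown} in Section~\ref{sec:crown}, and we deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:edges} in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

Logarithms are to base $2$, and ranks are taken over $\F_2$. Let $G=(V,E)$ be a graph. We write $N(u)$ for the neighborhood of $u$, and $N[u]=N(u)\cup\{u\}$. For $T\subseteq V$, let
\[
\Gamma(T)=\{y\in V\mid y\sim u\text{ for all }u\in T\},
\]
so that $\Gamma(\emptyset)=V$. A set is \emph{closed} if it equals $\Gamma(T)$ for some non-empty $T$. For example, $N[u]$ is closed. A pair $(I,J)$ of vertex sets is \emph{complete} if $J\subseteq\Gamma(I)$. This notion is symmetric in $I$ and $J$, and the two sets may overlap.

A \emph{labelling} is a map $\pi:E\to\F_2$. We denote the standard scalar product on $\F_2^t$ by $\mathbf x\cdot\mathbf y$, and the all-zero and all-one vectors by $\mathbf 0$ and $\mathbf 1$. Note that $\mathbf x\cdot\mathbf x=\mathbf x\cdot\mathbf 1$.

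\begin{proposition}[\citealp{HHR}]\label{prop:vec}
Let $t$ be a positive integer. Then $\diam(\I(G))\le t$ if and only if for every labelling $\pi$ there is a map $f:V\to\F_2^t$ with $f(u)\cdot f(v)=\pi(uv)$ for all $uv\in E$. Moreover, $\diam(\I(G))\le\diam(\I(G-v))+1$ for every vertex $v$.
\end{proposition}

In particular, adding edges cannot decrease the inversion diameter. We also need a well-known inequality for the ranks of submatrices.

\begin{lemma}\label{lem:rank}
Let $M$ be a matrix with rows and columns indexed by $V$. For all $I,J,I',J'\subseteq V$,
\[
\rk M[I,J]+\rk M[I',J']\ge\rk M[I\cap I',J\cup J']+\rk M[I\cup I',J\cap J'].
\]
\end{lemma}

\begin{proof}
Let $U(I,J)$ be spanned by the rows of $M$ indexed by $I$ and the unit vectors indexed by $V\setminus J$. Its dimension is $\rk M[I,J]+|V\setminus J|$. The sum of $U(I,J)$ and $U(I',J')$ is $U(I\cup I',J\cap J')$, and their intersection contains $U(I\cap I',J\cup J')$. Comparing dimensions gives the inequality.
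\end{proof}

A pair $(X,Y)$ of disjoint vertex sets is \emph{$\rho$-regular} if, whenever $X'\subseteq X$ and $Y'\subseteq Y$ satisfy $|X'|\ge\rho|X|$ and $|Y'|\ge\rho|Y|$, the edge densities of $(X',Y')$ and $(X,Y)$ differ by at most $\rho$. We use the regularity lemma in the following standard form.

\begin{theorem}[\citealp{Sze}]\label{thm:reg}
For every $\rho>0$ there is $K$ with the following property. If the vertex set of a graph is split into three classes of size $n$, then this partition has a refinement with at most $K$ parts such that the sum of $|X||Y|$, over the pairs $(X,Y)$ of distinct parts that are not $\rho$-regular, is at most $\rho n^2$.
\end{theorem}

\section{Proof of Theorem~\ref{thm:crown}}\label{sec:crown}

Throughout this section, $G=(V,E)$, $\Delta$ and $\mu$ are as in Theorem~\ref{thm:crown}, and $\pi$ is a fixed labelling of $G$. Put
\[
L=\mu\log(6\Delta/\mu),\qquad \theta=\lceil\sqrt{\Delta L}\,\rceil,\qquad t=\Delta+61\theta .
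\]
As a function of $\mu\in[1,\Delta]$, the quantity $L$ is increasing, so $\log(6\Delta)\le L\le3\Delta$. It follows that
\begin{equation}\label{eq:par}
\Delta+1\le2^L,\qquad \mu\le L\le2\theta,\qquad \Delta L/\theta\le\theta .
\end{equation}

\begin{lemma}\label{lem:closed}
Every vertex lies in at most $2^L$ closed sets.
\end{lemma}

\begin{proof}
Write a closed set containing $v$ as $\Gamma(T)$, where $T=\{a_1,\dots,a_k\}$ is non-empty and as small as possible. Then $T\subseteq N[v]$. If $k\ge2$, then for each $i$ there is a vertex $b_i\in\Gamma(T\setminus\{a_i\})\setminus\Gamma(T)$, and the $a_i$ and $b_i$ form a crown of order $k$. Hence $k\le\mu$ in all cases. The number of possible sets $T$ is at most $\sum_{k\le\mu}\binom{\Delta+1}{k}\le(e(\Delta+1)/\mu)^\mu\le2^L$.
\end{proof}

The labelling does not prescribe the products $f(u)\cdot f(u)$, and our first task is to choose them well. Suppose that a value $\pi(uu)\in\F_2$ is given for each $u\in V$. Then every complete pair $(I,J)$ has a matrix $\pi[I,J]=(\pi(uy))_{u\in I,y\in J}$, and we put
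\[
\kappa(I,J)=|I|+|J|-\rk\pi[I,J].
\]

\begin{lemma}\label{lem:diag}
The values $\pi(uu)$ can be chosen so that $\kappa(I,J)\le\Delta+1$ for every complete pair $(I,J)$ with $I\cap J\ne\emptyset$.
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the set of complete pairs with $I\cap J\neq\emptyset$. Clearly $\kappa(I,J)=\kappa(J,I)$. If $(I,J)$ and $(I',J')$ are complete, then so are $(I\cap I',J\cup J')$ and $(I\cup I',J\cap J')$. Extending $\pi$ by zeros to a $V\times V$ matrix and applying Lemma~\ref{lem:rank}, we get
\begin{equation}\label{eq:super}
\kappa(I\cap I',J\cup J')+\kappa(I\cup I',J\cap J')\ge\kappa(I,J)+\kappa(I',J').
\end{equation}
Let $k$ be the maximum of $\kappa$ on $\mathcal P$, and call a pair in $\mathcal P$ \emph{tight} if it attains $k$. Choose the values $\pi(uu)$ to minimize $k$ and, subject to this, the number of tight pairs. Suppose that $k\ge\Delta+2$.

Take a tight pair $(C,W)$ with $|C|$ minimum. Adding a column does not decrease $\kappa$, so we may assume that $W=\Gamma(C)$. By \eqref{eq:super} applied to $(C,W)$ and $(W,C)$, the pair $(C\cap W,C\cup W)$ is tight. Hence $C\subseteq W$. Since $|W|\le\Delta+1<k$, the rows of $\pi[C,W]$ are dependent. Let $S\subseteq C$ be a non-empty set of rows with sum zero, and fix $u\in S$. We show that changing $\pi(uu)$ gives a better choice.

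In $\pi[C,W]$, row $u$ is a sum of other rows. As $\pi$ is symmetric and $C\subseteq W$, column $u$ is also a sum of other columns. So the change raises the rank by one, and $\kappa(C,W)$ drops to $k-1$.

The change affects only pairs $(I,J)$ with $u\in I\cap J$, and it alters $\kappa(I,J)$ by at most one. It therefore suffices to show that $\kappa(I,J)$ does not increase when $u\in I\cap J$ and $\kappa(I,J)\ge k-1$. For such a pair, both $(C\cap I,W\cup J)$ and $(C\cup I,W\cap J)$ lie in $\mathcal P$, and by \eqref{eq:super} one of them is tight. If the first is tight, then $C\subseteq I$ by minimality. If the second is tight, we apply \eqref{eq:super} to $(C,W)$ and $(W\cap J,C\cup I)$. This gives a tight pair with first set $C\cap J$, so $C\subseteq J$. By symmetry, we may assume that $C\subseteq I$. Then $J\subseteq\Gamma(C)=W$, so the rows of $\pi[I,J]$ indexed by $S$ sum to zero. Thus row $u$ is a sum of other rows, and changing it cannot lower the rank. This contradicts our choice of the values $\pi(uu)$.
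\end{proof}

From now on, the values $\pi(uu)$ are fixed as in Lemma~\ref{lem:diag}.

We order $V$ by repeatedly removing a vertex of maximum degree in the remaining graph, and write $u<v$ if $u$ is removed before $v$. For $S\subseteq V$, let $S_{\ge u}=\{y\in S\mid y\ge u\}$, and define $S_{>u}$ similarly. Intervals $[u,y]$ refer to this order. Let $h(u)=|N(u)_{>u}|$. This is the maximum degree of $G[V_{\ge u}]$, so $h$ is non-increasing along the order and
\begin{equation}\label{eq:h}
|N(z)_{\ge u}|\le h(u)\qquad\text{whenever }z\ge u .
\end{equation}

\begin{lemma}\label{lem:runs}
Let $(I,J)$ be a complete pair, and let $u\le y<z$ with $y\in J$ and $z\in I$. Then
\[
|(I\cup J)\cap[u,y]|\le h(u)-h(z).
\]
\end{lemma}

\begin{proof}
Assign each vertex of $(I\cup J)\cap[u,y]$ to one of the sides $I,J$ that contains it, with $y$ assigned to $J$. Assign $z$ to $I$. List these vertices in increasing order, and cut the list into maximal runs $R_1,\dots,R_k$ of vertices on the same side. Then $R_k=\{z\}$. Let $p_i$ be the first vertex of $R_i$. For $i<k$, the vertex $p_{i+1}$ is adjacent to all of $R_i$, and $R_i$ precedes it. By \eqref{eq:h},
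\[
|R_i|+h(p_{i+1})\le|N(p_{i+1})_{\ge p_i}|\le h(p_i).
\]
Summing over $i<k$ and using $h(p_1)\le h(u)$ proves the lemma.
\end{proof}

We cannot ask that every neighborhood receive independent vectors. For instance, in $K_{\Delta,\Delta}$ with all labels zero this would require dimension $2\Delta$. The next definition describes the sets that we do keep independent.

\begin{definition}
A \emph{strip} is the intersection of a closed set with an interval. For $u\in V$, a \emph{$u$-container} is a set of at most $h(u)+\theta$ vertices that is a union of at most $2h(u)/\theta+3$ strips. A set $S\subseteq V$ is \emph{admissible} if any two of its vertices are at distance at most $2$ in $G$ and, for every $u\in S$, the set $S_{\ge u}$ is contained in a $u$-container.
\end{definition}

Subsets of admissible sets are admissible. If $u\le u'$, then every $u'$-container is a $u$-container. Hence, if $S$ is admissible, then $S_{\ge u}$ lies in a $u$-container for every $u\in V$.

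The \emph{level} of a vertex $u$ is $\ell(u)=\lfloor h(u)/\theta\rfloor$. Let $N^+(u)=\{y\in N(u)\mid\ell(y)\ge\ell(u)\}$. This set contains all neighbors of $u$ that precede $u$.

\begin{lemma}\label{lem:adm}
Let $S$ and $T$ be admissible sets.
\begin{enumerate}[(i)]
\item For every vertex $z$, the set $N^+(z)\cup(N(z)\cap S)$ is admissible. In particular, $N^+(z)$ is admissible.
\item If $(S,T)$ is complete, then $S\cup T$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
The distance condition is clear in both cases.

(i) Let $P=N^+(z)\cup(N(z)\cap S)$ and $u\in P$. If $\ell(u)<\ell(z)$, then $P_{\ge u}\subseteq S_{\ge u}$ and we are done. If $\ell(u)\ge\ell(z)$, we use the strip $N[z]_{\ge u}$, which contains $P_{\ge u}$. For $u<z$, its size is at most $h(u)+1$ by \eqref{eq:h}. For $u>z$, we have $\ell(u)=\ell(z)$, so its size is at most $h(z)<h(u)+\theta$. Thus it is a $u$-container.

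(ii) Replacing $T$ by $T\setminus S$, we may assume that $S$ and $T$ are disjoint. Let $u\in S\cup T$. We may assume that $S_{\ge u}$ and $T_{\ge u}$ are both non-empty and, by symmetry, that the last vertex of $S\cup T$ is in $S$. Let $y$ be the last vertex of $T$, and let $z$ be the first vertex of $S$ after $y$.

The closed sets $J=\Gamma(S)\supseteq T$ and $I=\Gamma(J)\supseteq S$ form a complete pair. The set $W_0=(I\cup J)\cap[u,y]$ is a union of two strips, and $|W_0|\le h(u)-h(z)$ by Lemma~\ref{lem:runs}. Moreover, $(S\cup T)_{\ge u}\subseteq W_0\cup S_{\ge z}$.

If $h(u)-h(z)\ge\theta$, take a $z$-container $W_1\supseteq S_{\ge z}$. Then $W_0\cup W_1$ has size at most $h(u)+\theta$ and is a union of at most $2h(z)/\theta+5\le2h(u)/\theta+3$ strips. If $h(u)-h(z)<\theta$, take the strip $W_1=N[y]_{>y}\supseteq S_{\ge z}$, which has size $h(y)\le h(u)$. Then $W_0\cup W_1$ has size at most $h(u)+\theta$ and is a union of three strips. In both cases $W_0\cup W_1$ is the required $u$-container.
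\end{proof}

\begin{definition}
An \emph{assignment} on $X\subseteq V$ is a map $f:X\to\F_2^t$ such that $f(u)\cdot f(y)=\pi(uy)$ for all $u,y\in X$ with $u\sim y$, including $u=y$. A \emph{relation} of $f$ is a non-empty admissible set $S\subseteq X$ with $\sum_{u\in S}f(u)\in\{\mathbf 0,\mathbf 1\}$. An assignment is \emph{good} if it has no relation.
\end{definition}

We compare the number of good assignments with the number one would expect if all the equations were independent. Let
\[
w(X)=2^{(t-1)|X|-|E(G[X])|},\qquad q(X)=\frac{\text{number of good assignments on }X}{w(X)} .
\]
Thus $q(\emptyset)=1$, and our goal is to show that $q(V)>0$.

\begin{lemma}\label{lem:ext}
Let $f$ be an assignment on $Y$, let $z\notin Y$, and suppose that $P=N(z)\cap Y$ is admissible. If $P$ contains no relation of $f$, then $f$ extends to an assignment on $Y\cup\{z\}$ in exactly $2^{t-1-|P|}=w(Y\cup\{z\})/w(Y)$ ways. If $P$ contains exactly one relation, then the number of extensions is at most twice this value.
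\end{lemma}

\begin{proof}
The vector $\mathbf x=f(z)$ must satisfy the linear equations $\mathbf x\cdot\mathbf 1=\pi(zz)$ and $\mathbf x\cdot f(y)=\pi(zy)$ for $y\in P$. The non-trivial linear dependencies among $\mathbf 1$ and the vectors $f(y)$ correspond to the relations contained in $P$. So the system has rank $|P|+1$ in the first case and rank $|P|$ in the second.
\end{proof}

\begin{lemma}\label{lem:local}
Let $S$ be admissible and let $v\in S$. The number of assignments on $S$ for which $S$ is a relation, while $S\setminus\{v\}$ contains no relation, is at most
\[
w(S)\,2^{-t+2+\mu+|S\cap\Gamma(S)|}.
\]
\end{lemma}

\begin{proof}
Fix the sum $\mathbf c=\sum_{u\in S}f(u)\in\{\mathbf 0,\mathbf 1\}$. Then $f$ is determined by its restriction to $S'=S\setminus\{v\}$. Let $\overline G$ be the complement of $G[S']$. The \emph{pattern} of $f$ is the list of products $f(u)\cdot f(y)$ over the edges $uy$ of $\overline G$. Once the pattern is fixed, all products within $S'$ are prescribed. Since $S'$ contains no relation, choosing the vectors one at a time shows that each pattern arises from at most
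\[
\prod_{i=0}^{|S'|-1}2^{t-1-i}=w(S')\,2^{-|E(\overline G)|}
\]
assignments.

Let $U=(N(v)\cap S)\setminus\Gamma(S)$. For $u\in U$ we have
\[
\pi(uv)=f(u)\cdot\mathbf c+\sum_{y\in S'}f(u)\cdot f(y),
\]
where $f(u)\cdot\mathbf c$ is $0$ or $\pi(uu)$ according to the value of $\mathbf c$. This prescribes the sum of the pattern over the edges of $\overline G$ at $u$. The rank of these $|U|$ linear conditions is $|U|$ minus the number of components of $\overline G$ contained in $U$. No vertex of $U$ is isolated in $\overline G$, so each such component contains an edge $a_ib_i$ of $\overline G$. These edges, one from each component, form a crown in $G$. Hence there are fewer than $\mu$ such components, and at most $2^{|E(\overline G)|-|U|+\mu}$ patterns are possible.

Summing over the two values of $\mathbf c$, we get at most $w(S')2^{1+\mu-|U|}$ assignments. The lemma follows because $w(S')=w(S)2^{-t+1+|N(v)\cap S|}$ and $|N(v)\cap S|\le|U|+|S\cap\Gamma(S)|$.
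\end{proof}

Call $X\subseteq V$ \emph{initial} if, for every $u\in X$, all neighbors of $u$ of level greater than $\ell(u)$ belong to $X$. Call $v\in X$ \emph{removable} from $X$ if $N(v)\cap X\subseteq N^+(v)$. Let $\eta=2^{-7\theta-1}$. The following lemma is the heart of the argument.

\begin{lemma}\label{lem:count}
If $X$ is initial and $v$ is removable from $X$, then $q(X)\ge(1-\eta)\,q(X\setminus\{v\})$.
\end{lemma}

\begin{proof}
We use induction on $|X|$. Let $\mathcal B$ be the set of assignments on $X$ that are not good but whose restriction to $X\setminus\{v\}$ is good. The set $N(v)\cap X$ is admissible by Lemma~\ref{lem:adm}(i), so Lemma~\ref{lem:ext} gives
\begin{equation}\label{eq:diff}
q(X)=q(X\setminus\{v\})-|\mathcal B|/w(X).
\end{equation}

Let $R$ be the set of vertices that can be reached from a vertex of $X$ within distance $3$ of $v$ by a path in $G[X]$, possibly trivial, along which the level strictly decreases. Put $X_0=X\setminus R$. Such a path has length at most $\Delta/\theta$, so \eqref{eq:par} gives $|R|\le(\Delta+1)^{3+\Delta/\theta}\le2^{7\theta}$. By the definition of $R$, the set $X_0$ is initial and
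\begin{equation}\label{eq:X0}
N(z)\cap X_0\subseteq N^+(z)\qquad\text{for all }z\in R .
\end{equation}

\begin{claim}\label{cl:ratio}
$q(X_0)\le2q(X\setminus\{v\})$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:ratio}]
Add the vertices of $R\setminus\{v\}$ to $X_0$ in increasing order. Each set obtained is initial. Indeed, a neighbor of higher level of an added vertex lies in $X$ and precedes that vertex, and it is not $v$ because $v$ is removable from $X$. By \eqref{eq:X0}, each vertex is removable at the moment it is added. The induction hypothesis gives $q(X\setminus\{v\})\ge(1-\eta)^{|R|}q(X_0)\ge q(X_0)/2$.
\end{proof}

Let $f\in\mathcal B$. Every relation of $f$ contains $v$. It therefore lies within distance $2$ of $v$, and so it is contained in $R$. Also, an admissible set contains at most one relation, since the symmetric difference of two would be a relation avoiding $v$.

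We now select one relation $S(f)$, together with an order in which the other vectors on $R$ can be counted. We maintain sets $M\subseteq Z\subseteq R$ such that
\begin{equation}\label{eq:inv}
\text{$Z$ contains a relation, and every relation contained in $Z$ contains $M$.}
\end{equation}
Initially $Z=R$ and $M=\{v\}$. At each moment, let $F=(Z\cap\Gamma(M))\setminus M$. The set $M$ is admissible by \eqref{eq:inv}, and $F\subseteq N(v)\cap X$ is admissible too. By Lemma~\ref{lem:adm}(ii), the set $M\cup F$ is always admissible.

\begin{description}
\item[Phase 1.] While $Z\ne M\cup F$, let $z$ be the last vertex of $Z\setminus(M\cup F)$. If $Z\setminus\{z\}$ contains a relation, delete $z$ from $Z$. Otherwise add $z$ to $M$. Both operations preserve \eqref{eq:inv}.
\item[Phase 2.] Now $Z=M\cup F$ is admissible, so it contains exactly one relation, which we call $S(f)$. Delete the vertices of $Z\setminus S(f)$ from $Z$ in decreasing order.
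\end{description}

A vertex examined in Phase~1 is added to $M$ if and only if it belongs to $S(f)$. Hence \emph{the whole run of the procedure is determined by the set $S(f)$}. For $S\subseteq R$, let $\mathcal B_S=\{f\in\mathcal B\mid S(f)=S\}$ and $T_S=\Gamma(S)\cap X$.

\begin{claim}\label{cl:BS}
$|\mathcal B_S|\le w(X)\,q(X_0)\,2^{-t+2+\mu+|T_S|}$ for every $S$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:BS}]
We may assume that $\mathcal B_S\neq\emptyset$. For $z\in R\setminus S$, let $P(z)=N(z)\cap(Z\cup X_0)$, where $Z$ is taken just before $z$ is deleted. The sets $P(z)$ and the order of deletion are the same for all $f\in\mathcal B_S$.

In either phase, when $z$ is deleted, all vertices of $Z$ after $z$ lie in the admissible set $M\cup F$. The neighbors of $z$ that precede $z$ or lie in $X_0$ belong to $N^+(z)$, by \eqref{eq:X0}. Thus
\[
P(z)\subseteq N^+(z)\cup\bigl(N(z)\cap(M\cup F)\bigr),
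\]
and $P(z)$ is admissible by Lemma~\ref{lem:adm}(i).

Let $f\in\mathcal B_S$, and suppose that $P(z)$ contains a relation of $f$. This relation lies in $R$, and hence in $Z$. If $z$ is deleted in Phase~1, then \eqref{eq:inv} gives $M\subseteq N(z)$, which is impossible as $z\notin M\cup F$. So $z$ is deleted in Phase~2, the relation is $S$, and $z\in T_S$.

We count the members of $\mathcal B_S$ by choosing the vectors first on $X_0$, then on $S$, and then on $R\setminus S$ in the reverse of the order of deletion. There are at most $w(X_0)q(X_0)$ choices on $X_0$. By Lemma~\ref{lem:local}, there are at most $w(S)2^{-t+2+\mu+|S\cap T_S|}$ choices on $S$. No edge joins $S$ to $X_0$, so $w(X_0)w(S)=w(X_0\cup S)$. When we reach $z\in R\setminus S$, its neighbors that already have vectors form the set $P(z)$. By Lemma~\ref{lem:ext} and the previous paragraph, the vertices of $R\setminus S$ contribute a factor of at most $2^{|T_S\setminus S|}w(X)/w(X_0\cup S)$. Multiplying these bounds proves the claim.
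\end{proof}

\begin{claim}\label{cl:sum}
$\displaystyle\sum_{S:\ \mathcal B_S\ne\emptyset}2^{|T_S|}\le2^{\Delta+48\theta}$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:sum}]
Let $\mathcal B_S\neq\emptyset$. Since $v\in S$, the set $T_S\setminus S$ lies in $N(v)\cap X$, so it is admissible. By Lemma~\ref{lem:adm}(ii), so is $S\cup T_S$. Hence we can fix a set $W_S\supseteq S\cup T_S$ of size at most $\Delta+\theta$ that is a union of at most $r=2\Delta/\theta+3$ strips. We may assume that each of these strips meets $S\cup T_S$, and therefore contains a vertex within distance $2$ of $v$.

We first count the possible pairs $(W_S,T_S)$, using Lemma~\ref{lem:closed} and \eqref{eq:par}. A non-empty strip is determined by a closed set and two of its vertices, so each vertex lies in at most $2^L(\Delta+1)^2\le2^{3L}$ strips. At most $2^{2L}$ vertices are within distance $2$ of $v$. Thus there are at most $2^{5Lr}\le2^{40\theta}$ possibilities for $W_S$. The set $\Gamma(S)$ is either empty or a closed set containing a vertex of $N[v]$. So there are at most $1+2^{2L}\le2^{6\theta}$ possibilities for $T_S$.

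Now fix a possible pair $(W,T)$, and let $I=W\cap\Gamma(T)$. The pair $(I,T)$ is complete. We have $\kappa(I,T)\le\Delta+\theta$: this follows from Lemma~\ref{lem:diag} if $I\cap T\ne\emptyset$, and from $|I|+|T|\le|W|$ otherwise. Suppose that $(W_S,T_S)=(W,T)$, and take $f\in\mathcal B_S$. Then $S\subseteq I$, and
\[
\sum_{y\in S}\pi(uy)=f(u)\cdot\sum_{y\in S}f(y)\qquad\text{for all }u\in T.
\]
So $\pi[T,I]$ maps the indicator vector of $S$ either to zero or to $(\pi(uu))_{u\in T}$. There are at most $2^{1+|I|-\rk\pi[I,T]}$ such sets $S$, and together they contribute at most $2^{1+\kappa(I,T)}\le2^{\Delta+2\theta}$ to the sum. As there are at most $2^{46\theta}$ pairs $(W,T)$, the claim follows.
\end{proof}

Combining the three claims with $t=\Delta+61\theta$ and $\mu\le2\theta$, we obtain
\[
\frac{|\mathcal B|}{w(X)}\le2q(X\setminus\{v\})\,2^{-t+2+\mu+\Delta+48\theta}\le2^{3-11\theta}q(X\setminus\{v\})\le\eta\,q(X\setminus\{v\}).
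\]
By \eqref{eq:diff}, this completes the proof of Lemma~\ref{lem:count}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crown}]
Every prefix of the order on $V$ is initial, and its last vertex is removable from it. By Lemma~\ref{lem:count}, $q(V)\ge(1-\eta)^{|V|}>0$. In particular, there is a map $f:V\to\F_2^t$ with $f(u)\cdot f(v)=\pi(uv)$ for all $uv\in E$. Since $\pi$ was arbitrary, Proposition~\ref{prop:vec} gives $\diam(\I(G))\le t$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

It remains to remove the hypothesis on crowns. The next lemma is an ordered version of the theorem of \citet{RS} on induced matchings. Systems of matchings of this kind were introduced, and shown to be sparse, by \citet{BG}. We include a proof of the form that we need.

\begin{lemma}\label{lem:ORS}
For every $\gamma\in(0,1/2)$, the following holds for all large $n$. Let $A$ and $B$ be sets of size at most $n$, and let $M_1,\dots,M_p\subseteq A\times B$ be matchings, where $p\le n$. Let $A_i\subseteq A$ and $B_i\subseteq B$ be the sets covered by $M_i$. If $M_j\cap(A_i\times B_i)=\emptyset$ whenever $i<j$, then $\sum_i|M_i|\le5\gamma n^2$.
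\end{lemma}

\begin{proof}
The matchings are pairwise disjoint. By taking copies and adding dummy elements and empty matchings, we may assume that $A$, $B$ and $\{1,\dots,p\}$ are disjoint sets of size $n$. Form a graph on their union by joining each index $i$ to the elements of $A_i\cup B_i$, and apply Theorem~\ref{thm:reg} with $\rho=\gamma^2/2$. For each part $\tau$ of the index set, let $\tau_0$ consist of its $\lceil\gamma|\tau|\rceil$ smallest members.

Let $(a,b)\in M_j$, and let $\alpha,\beta,\tau$ be the parts containing $a,b,j$. We discard $(a,b)$ if one of the pairs $(\tau,\alpha)$ and $(\tau,\beta)$ is not $\rho$-regular or has density less than $\gamma$. Each edge $ja$ or $jb$ belongs to only one member of $M_j$, so this discards at most $(\rho+2\gamma)n^2$ pairs. We also discard $(a,b)$ if $j\in\tau_0$. This discards at most $(\gamma n+K)n$ further pairs.

Suppose that some pair in $\alpha\times\beta$ survives. Let $j$ be the least index of such a survivor, and let $\tau$ be the part containing $j$. Every index in $\tau_0$ is less than $j$. By hypothesis, the two ends of a survivor in $\alpha\times\beta$ therefore have no common neighbor in $\tau_0$. By the regularity of $(\tau,\alpha)$, all but at most $\rho|\alpha|$ elements $a\in\alpha$ have at least $(\gamma-\rho)|\tau_0|\ge\rho|\tau|$ neighbors in $\tau_0$. For each such $a$, by the regularity of $(\tau,\beta)$, all but at most $\rho|\beta|$ elements of $\beta$ are adjacent to one of these neighbors. So at most $2\rho|\alpha||\beta|$ pairs survive in $\alpha\times\beta$.

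Altogether $\sum_i|M_i|\le(3\rho+3\gamma)n^2+Kn$, which is at most $5\gamma n^2$ for large $n$.
\end{proof}

\begin{lemma}\label{lem:sat}
For every $\delta\in(0,1)$, the following holds for all large $\Delta$. Every graph of maximum degree $\Delta$ is a spanning subgraph of a graph that has maximum degree at most $(1+\delta)\Delta$ and no crown of order $\lceil\delta\Delta\rceil$.
\end{lemma}

\begin{proof}
Let $\mu=\lceil\delta\Delta\rceil$ and $p=\lfloor\delta\Delta/2\rfloor$. As long as the current graph has a crown $a_1,\dots,a_\mu,b_1,\dots,b_\mu$, we choose one and add the edges $a_1b_1,\dots,a_\mu b_\mu$. This process terminates. Each step raises the degrees of the vertices of the chosen crown by at most $2$ and leaves the other degrees unchanged. So it suffices to show that every vertex lies in fewer than $p$ of the chosen crowns.

Suppose not, and stop just after the first step at which some vertex $u$ has been used in $p$ crowns. The current graph has maximum degree at most $\Delta+2p\le2\Delta$. By swapping the two sides of a crown if necessary, we may assume that $u$ is one of the $a_k$ in each of these $p$ crowns. Let $M_i$ be the set of pairs $(a_k,b_k)$ of the $i$th of these crowns, and let $A_i$ and $B_i$ be its two sides.

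After the $i$th of these crowns has been processed, the pair $(A_i,B_i)$ is complete. Hence $M_j\cap(A_i\times B_i)=\emptyset$ for $i<j$. It also follows that, in the current graph, each $B_i$ lies in $B=N[u]$, and each vertex $a$ of $A=\bigcup_iA_i$ satisfies $|N[a]\cap B|\ge\mu$. By double counting,
\[
|A|\le(2\Delta+1)^2/\mu\le9\Delta/\delta .
\]
So Lemma~\ref{lem:ORS} applies with $n=\lceil9\Delta/\delta\rceil$. However, for large $\Delta$,
\[
\sum_i|M_i|=p\mu\ge\delta^2\Delta^2/3\ge\delta^4n^2/300 .
\]
This contradicts Lemma~\ref{lem:ORS} with $\gamma=\delta^4/2000$.
\end{proof}

We can now prove the main theorem and its corollary.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\delta\in(0,1)$, let $G$ have maximum degree $\Delta$, where $\Delta$ is large in terms of $\delta$, and let $H\supseteq G$ be given by Lemma~\ref{lem:sat}. We apply Theorem~\ref{thm:crown} to $H$ with the degree bound $\lfloor(1+\delta)\Delta\rfloor\le2\Delta$ and with $\mu=\lceil\delta\Delta\rceil\le2\delta\Delta$. This gives
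\[
\diam(\I(G))\le\diam(\I(H))\le(1+\delta)\Delta+122\,\Delta\sqrt{\delta\log(12/\delta)}+61 .
\]
The right-hand side is at most $(1+\varepsilon)\Delta$ if $\delta$ is small enough in terms of $\varepsilon$ and $\Delta$ is large.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:edges}]
For the lower bound, take the largest complete graph with at most $m$ edges, add disjoint edges until there are $m$ in total, and use Theorem~\ref{thm:HHR}(3).

For the upper bound we delete vertices of maximum degree, as in \citet{BLLY}. Fix $\varepsilon>0$. By Theorems~\ref{thm:HHR}(2) and~\ref{thm:main}, there is a constant $c$ such that $\diam(\I(H))\le(1+\varepsilon)\Delta(H)+c$ for every graph $H$. Let $G_0=G$ have $n$ vertices and $m$ edges. For $1\le i<n$, obtain $G_i$ from $G_{i-1}$ by deleting a vertex of maximum degree. Put $s=\min_i\bigl(i+\Delta(G_i)\bigr)$, so that $s\le n-1$. Then
\[
m=\sum_{i<n}\Delta(G_i)\ge\sum_{i<s}(s-i)\ge s^2/2 .
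\]
For an index $i$ attaining the minimum, Proposition~\ref{prop:vec} gives
\[
\diam(\I(G))\le i+(1+\varepsilon)\Delta(G_i)+c\le(1+\varepsilon)s+c\le(1+\varepsilon)\sqrt{2m}+c .
\]
Since $\varepsilon$ was arbitrary, the corollary follows.
\end{proof}

\end{document}
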